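\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Tor}{\mathsf{T}_d}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The dimension bound for large Weyl sums]
{A short proof of the Hausdorff dimension bound for large Weyl sums}
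\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Shparlinski used the Vinogradov mean value theorem to bound from
above the Hausdorff dimension of the set of $(x_1,\ldots,x_d)\in[0,1)^d$
such that
$$
\left|\sum_{n=1}^N\exp\left(2\pi i(x_1n+\ldots+x_dn^d)\right)\right|
\ge N^\alpha
$$
infinitely often. We give a shorter derivation, in which one convolution
identity replaces their completion, continuity and rectangle covering
arguments. The resulting bound is smaller than theirs for every
$1/2<\alpha<1$, and it is sharp for $d=2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Fix an integer $d\ge2$, and write $\Tor=(\R/\Z)^d$ and
$\e(u)=\exp(2\pi iu)$. The \emph{Weyl sum} of length $N$ with coefficients
$\vx=(x_1,\ldots,x_d)\in\Tor$ is
$$
S_d(\vx;N)=\sum_{n=1}^N\e(x_1n+\ldots+x_dn^d).
$$
This note concerns the exceptional sets
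$$
\cE_{d,\alpha}=\{\vx\in\Tor:~|S_d(\vx;N)|\ge N^\alpha
\text{ for infinitely many }N\in\N\},
$$
where $0<\alpha<1$. They have full Lebesgue measure for $\alpha<1/2$,
see~\cite{CKMS}. For $\alpha>1/2$ they have measure zero but positive
Hausdorff dimension, see~\cite{ChSh1}.

Chen and Shparlinski~\cite[Theorem~1.1]{ChSh2} proved that
\begin{equation}\label{eq:CS}
\dim\cE_{d,\alpha}\le\fu(d,\alpha)
=\min_{k=0,\ldots,d-1}
\frac{(2d^2+4d)(1-\alpha)+k(k+1)}{4-2\alpha+2k}.
\end{equation}
Their argument has four stages. The sums of length at most $N$ are
majorised by a completed sum. This majorant is shown to stay large on small
rectangles. The rectangles are counted by a weighted form of the Vinogradov
mean value theorem~\cite{Wool2}. Finally, they are covered by balls with the
help of a singular value function. The method is extended to weighted sums
and to other measures in~\cite{ChSh3}.

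Baker, Chen and Shparlinski~\cite[Theorems~2.1 and~2.2]{BCS} later showed
that
\begin{equation}\label{eq:Gauss}
\dim\cE_{2,\alpha}=\min\{6(1-\alpha),\,7/2-3\alpha\},
\qquad 1/2<\alpha<1,
\end{equation}
and improved~\eqref{eq:CS} for $d\ge3$ when $\alpha$ is close to $1$. Their
upper bounds combine the Diophantine structure of large Weyl sums with the
Frostman lemma and the G\'al--Koksma theorem.

Here we derive~\eqref{eq:CS}, in its whole range, from one elementary lemma
and the unweighted Vinogradov mean value theorem. We do not remove the
dependence on that theorem, but we assume no other result on Weyl sums.

\subsection{Main results}

Recall that the Hausdorff measure $\cH^t(\mathcal A)$ of a set
$\mathcal A\subseteq\R^d$, where $t>0$, vanishes exactly when $\mathcal A$
has countable covers $\{\mathcal U_i\}$ with
$\sum_i(\diam\mathcal U_i)^t$ arbitrarily small. The \emph{Hausdorff
dimension} $\dim\mathcal A$ is the infimum of such $t$, see~\cite{Falconer}.

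Put
\begin{equation}\label{eq:v}
\fv(d,\alpha)=\min_{k=0,\ldots,d-1}v_k,
\qquad\text{where}\quad
v_k=\frac{d(d+1)(1-\alpha)}{k+1}+\frac k2.
\end{equation}

\begin{theorem}\label{thm:dim}
Let $d\ge2$ be an integer and let $0<\alpha<1$. Then
$$
\dim\cE_{d,\alpha}\le\min\{d,\fv(d,\alpha)\}\le\fu(d,\alpha).
$$
\end{theorem}

The two extreme choices $k=d-1$ and $k=0$ give the following.

\begin{cor}
For $d\ge2$ and $1/2<\alpha<1$,
$$
\dim\cE_{d,\alpha}\le
\min\{d-(d+1)(\alpha-1/2),\ d(d+1)(1-\alpha)\}.
$$
In particular, the dimension is less than $d$, and it tends to zero as
$\alpha\to1$.
\end{cor}

The proof also shows that $\fv(d,\alpha)<\fu(d,\alpha)$ whenever
$1/2<\alpha<1$. In this range $\fv(2,\alpha)$ is the exact
value~\eqref{eq:Gauss}. For $d\ge3$ and $\alpha$ close to $1$, the bound
of~\cite[Theorem~2.2]{BCS}, which has $d^2+1$ in place of $d(d+1)$
in~\eqref{eq:v}, remains stronger.

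Our one auxiliary result, Lemma~\ref{lem:sieve}, is an inequality of maximal
large sieve type, and its ingredients are known. The maximal large sieve goes
back to Uchiyama~\cite{Uch}, and Baker~\cite{Baker} applied the large sieve
to exceptional sets in one variable. We bound a supremum by a mean plus a
variation, as in Gallagher's proof of the large sieve~\cite{Gal}.

Two recent papers are closer still. X.~Chen, Miao, Yuan and
Zhao~\cite[Theorem~1.2]{CMYZ} combine a product of Dirichlet kernels with the
mean value theorem to estimate suprema of Weyl sums over some of their
coefficients. Hu~\cite[Sections~3 and~4]{Hu}, on the way to an inverse
theorem, bounds Weyl sums of varying lengths at separated points. Hu uses a
dyadic decomposition to obtain a maximal mean value estimate, and then a
smooth reproducing kernel and H\"older's inequality, noting that this loses
less than a continuity argument does. Lemma~\ref{lem:sieve} could be obtained
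in that way too. Our shortcut is to let the kernel depend on the length of
the sum. It then truncates the sum as well as reproducing it, so no separate
maximal estimate is needed. We also count cubes from the start, so no
rectangles have to be covered afterwards.

\section{Preliminaries}

\subsection{Notation and conventions}

Constants implied by $\ll$ depend only on $d$. A factor $N^{o(1)}$ in an
upper bound stands for a quantity that is at most
$C(d,\varepsilon)N^\varepsilon$ for every $\varepsilon>0$. We write $\|u\|$
for the distance from $u\in\R$ to $\Z$, and we put
$$
s=d(d+1)/2.
$$

For $q\in\N$, a \emph{$q$-interval} is one of the intervals $[a/q,(a+1)/q)$
with $a=0,\ldots,q-1$, and a \emph{$q$-cube} is a product of $d$ such
intervals. The $q$-cubes partition $[0,1)^d$, which we use as a model of
$\Tor$.

\subsection{Mean value theorem}

The Vinogradov mean value theorem at the critical exponent states that
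\begin{equation}\label{eq:MVT}
\int_{\Tor}|S_d(\vy;N)|^{2s}\,d\vy\le N^{s+o(1)}.
\end{equation}
It is classical for $d=2$. It was proved by Wooley~\cite{Wool1} for $d=3$,
and by Bourgain, Demeter and Guth~\cite{BDG} for $d\ge4$.

\subsection{Distribution of large values of Weyl sums}

\begin{lemma}\label{lem:sieve}
Let $N\ge2$ and $q\ge1$ be integers, and let $\cX\subseteq\Tor$ have at most
one point in each $q$-cube. Then
$$
\sum_{\vx\in\cX}\max_{1\le M\le N}|S_d(\vx;M)|^{2s}
\le N^{s+o(1)}\prod_{j=1}^d\max\{N^j,q\}.
$$
\end{lemma}

\begin{proof}
Let $D_H(u)=\sum_{m=1}^H\e(mu)$. For $1\le M\le N$ we have
\begin{equation}\label{eq:identity}
S_d(\vx;M)=\int_{\Tor}S_d(\vy;N)\prod_{j=1}^dD_{M^j}(x_j-y_j)\,d\vy,
\end{equation}
because convolution with $D_{M^j}$ preserves the function
$u\mapsto\e(un^j)$ if $1\le n\le M$ and annihilates it if $n>M$. Put
$$
K_j(u)=\min\{N^j,\|u\|^{-1}\},
\qquad K(\vx)=\prod_{j=1}^dK_j(x_j).
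$$
Summing the geometric series gives $|D_{M^j}|\le K_j$ for every $M\le N$.
Moreover, $\int_0^1K_j(u)\,du\ll\log N$. Hence~\eqref{eq:identity} and
H\"older's inequality give
\begin{equation}\label{eq:Holder}
\max_{1\le M\le N}|S_d(\vx;M)|^{2s}
\ll(\log N)^{d(2s-1)}\int_{\Tor}|S_d(\vy;N)|^{2s}K(\vx-\vy)\,d\vy.
\end{equation}

On an interval, the supremum of a function is at most its mean plus its
variation. Over one period $K_j$ falls once and rises once, so its total
variation is at most $2N^j$. Therefore, for every $\vy$, with $I$ running
over the $q$-intervals,
\begin{align*}
\sum_{\vx\in\cX}K(\vx-\vy)
&\le\prod_{j=1}^d\sum_I\sup_{u\in I}K_j(u-y_j)\\
&\le\prod_{j=1}^d\left(q\int_0^1K_j(u)\,du+2N^j\right)
\ll(\log N)^d\prod_{j=1}^d\max\{N^j,q\}.
\end{align*}
It remains to sum~\eqref{eq:Holder} over $\vx\in\cX$ and
apply~\eqref{eq:MVT}.
\end{proof}

\section{Proof of Theorem~\ref{thm:dim}}

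Fix $k\in\{0,\ldots,d-1\}$. For $i\in\N$ put $N=2^i$ and $q=N^{k+1}$, so that
$$
\prod_{j=1}^d\max\{N^j,q\}=N^s\prod_{j=1}^kN^{k+1-j}=N^{s+k(k+1)/2}.
$$
Let $\fQ_i$ be the family of $q$-cubes that contain a point $\vx$ with
$|S_d(\vx;M)|\ge M^\alpha$ for some integer $M\in(N/2,N]$. Choose one such
point in each of these cubes. Lemma~\ref{lem:sieve} then gives
$$
\#\fQ_i\le(N/2)^{-2s\alpha}N^{2s+k(k+1)/2+o(1)}\le N^{(k+1)v_k+o(1)}.
$$
The cubes of $\fQ_i$ have diameter $\sqrt d\,N^{-(k+1)}$, so for every
$t>v_k$,
$$
\sum_{i=1}^\infty\sum_{\cQ\in\fQ_i}(\diam\cQ)^t
\le d^{t/2}\sum_{i=1}^\infty2^{i((k+1)(v_k-t)+o(1))}<\infty.
$$
Each point of $\cE_{d,\alpha}$ lies in a cube of $\fQ_i$ for infinitely many
$i$. Thus the cubes in any tail of this series cover $\cE_{d,\alpha}$, and
$\cH^t(\cE_{d,\alpha})=0$. This proves that $\dim\cE_{d,\alpha}\le v_k$.
Since $k$ is arbitrary and $\dim\cE_{d,\alpha}\le d$ trivially, the first
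inequality of the theorem follows.

For the second inequality, note that the $k$th term in~\eqref{eq:CS} is a
weighted mean of $v_k$ and $d$:
$$
\frac{(2d^2+4d)(1-\alpha)+k(k+1)}{4-2\alpha+2k}
=\frac{(k+1)v_k+(1-\alpha)d}{(k+1)+(1-\alpha)}
\ge\min\{d,\fv(d,\alpha)\}.
$$
When $\alpha>1/2$ this inequality is strict, since then
$\fv(d,\alpha)\le v_{d-1}<d$. \qed

\end{document}
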